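\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\title{Invariant ideals and generators of Cartan type Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{crit}{Criterion}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\gtm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nn}{\underline{n}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Fxy}[1]{\FF \langle #1 \rangle}

\begin{document}

\begin{abstract}
We give a short proof of Bois's theorem that the graded simple Lie algebras of Cartan type $S$, $H$ and $K$ in characteristic $p>3$ are not generated by one and a half elements. Each element of such an algebra preserves a non-trivial ideal of the underlying divided power algebra, and this ideal can be chosen to be preserved by one fixed derivation of high degree as well. Only the defining formulas and a dimension count are needed.
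\end{abstract}

\maketitle

\section*{Introduction}

A Lie algebra $L$ is \emph{generated by $1.5$ elements} if each non-zero $X \in L$ has a partner $Y \in L$ such that the subalgebra $\Fxy{X,Y}$ generated by $X$ and $Y$ is all of $L$. The notion is modelled on a property of finite simple groups \cite{GK}. Complex simple Lie algebras have this property by a theorem of Ionescu \cite{Ionescu}, and Beldiev and Pogudin \cite{BP} recently established it for polynomial vector fields of constant divergence in characteristic $0$. Over an algebraically closed field of characteristic $p>3$, Bois \cite{Bois1} proved that it holds for the classical simple Lie algebras, and that it holds for $W(m,\nn)$ exactly when $m=1$. In \cite{Bois2} he settled the other graded Cartan types:

\begin{thm}[Bois]
None of the Lie algebras $S(m,\nn)^{(1)}$ with $m \geq 2$, $H(2r,\nn)^{(2)}$ with $r \geq 1$, and $K(2r+1,\nn)^{(1)}$ with $r \geq 1$ is generated by $1.5$ elements.
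\end{thm}

The proof in \cite{Bois2}, which is the only one we know of, combines a density argument with lower bounds for centralisers. In type $S$ it reduces to the restricted case and establishes a normal form for derivations whose only constants are the scalars. This step relies on Premet's results on the Jacobson--Witt algebras \cite{Premet1}, on Harper's theorem \cite{Harper} and on the theory of Cartan subalgebras. (Such derivations were later studied in detail in \cite{Premet2}.) In type $K$ it uses Premet's theorem on characteristic polynomials, an analysis of Jordan blocks and the determination of the derivations of the contact algebra.

The proof given here needs none of these tools. It replaces centralisers by stabilisers of ideals in the divided power algebra $\cO = \cO(m,\nn)$. Call a derivation \emph{simple} if it preserves no ideal of $\cO$ other than $(0)$ and $\cO$, as in \cite{Bavula}, and let $s$ be the top degree of $\cO$.

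\begin{crit}
Let $L \subseteq W(m,\nn)$ be a Lie subalgebra which generates $W(m,\nn)$ as an $\cO$-module and contains a non-zero derivation whose coefficients involve only monomials of degree $\geq s-2$. If no element of $L$ is a simple derivation, then $L$ is not generated by $1.5$ elements.
\end{crit}

To exclude simple derivations we observe that such a derivation maps a certain space $V$ of divided power polynomials injectively, and therefore bijectively, to the maximal ideal of $\cO$. In type $S$ the image misses the top monomial. In type $K$ surjectivity would force a multiple of the contact form by a unit to be closed. Type $H$ is immediate. The argument handles all $\nn$ at once and provides an explicit element with no partner.

Three ideas are taken from \cite{Bois2}: the element with no partner is sought in high degree, an invariant is pushed into higher degree by taking powers, and in type $H$ the invariant comes from the Hamiltonian itself. In type $K$ we use the classical fact that a contact vector field with invertible generating function $f$ is, up to a scalar, the Reeb field of the contact form divided by $f$; a related use of the invertibility of $f$ occurs in \cite{Bois2}. The monomials of $V$ which lie outside $\cO$ are primitives of the usual representatives of the first de Rham cohomology of $\cO$.

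Section \ref{prelim} contains the criterion and the lemma on simple derivations. Section \ref{types} applies them to the three types in turn.

The ground field $\FF$ has characteristic $p>3$. It need not be algebraically closed.

\section{Preliminaries} \label{prelim}

\subsection{Divided powers and special derivations}

\subsubsection{} \label{notation}
Our notation follows \cite{Bois2} and \cite[Section 2.1]{Strade}. The algebra $\cO(m)$ has basis $x^{(\alpha)}$, $\alpha \in \NN^m$, and product $x^{(\alpha)} x^{(\beta)} = \binom{\alpha+\beta}{\alpha} x^{(\alpha+\beta)}$. It is graded by $\deg x^{(\alpha)} = |\alpha| = \sum_i \alpha_i$. We write $\eps_i$ for the $i$-th unit vector, $x_i^{(k)} = x^{(k\eps_i)}$ and $x_i = x_i^{(1)}$. The derivation $\pd_i$ sends $x^{(\alpha)}$ to $x^{(\alpha-\eps_i)}$, or to $0$ if $\alpha_i = 0$. Only the scalars are killed by every $\pd_i$.

Fix an $m$-tuple $\nn$ of positive integers and put $\tau = (p^{n_1}-1,\ldots,p^{n_m}-1)$. The monomials $x^{(\alpha)}$ with $\alpha \leq \tau$ componentwise span the subalgebra $\cO = \cO(m,\nn)$. The Lie algebra
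\[
W = W(m,\nn) = \cO\,\pd_1 \oplus \cdots \oplus \cO\,\pd_m
\]
acts by derivations on both $\cO$ and $\cO(m)$.

\subsubsection{} \label{socle}
Let $\cO_{\geq k}$ be the span of the monomials of $\cO$ of degree at least $k$. The ring $\cO$ is local, with nilpotent maximal ideal $\gtm = \cO_{\geq 1}$, and $\cO_{\geq |\tau|} = \FF\, x^{(\tau)}$. An ideal is \emph{non-trivial} if it is neither $(0)$ nor $\cO$.

Every non-zero ideal contains $x^{(\tau)}$. Indeed, if $x^{(\alpha)}$ is a monomial of least degree occurring in $f \in \cO$, then $x^{(\tau-\alpha)} f$ is a non-zero multiple of $x^{(\tau)}$, because $\binom{\tau}{\alpha} \not\equiv 0 \pmod p$. Since repeated differentiation takes $x^{(\tau)}$ to $1$, no non-trivial ideal is preserved by all of $W$.

\subsection{A criterion in terms of ideals}

\subsubsection{} \label{criterion}
The following statement implies the criterion of the introduction.

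\begin{prop}
Let $L \subseteq W$ be a Lie subalgebra with $\cO L = W$, and let $X \in L$ have all its coefficients in $\cO_{\geq |\tau|-2}$. If $Y \in L$ preserves a non-trivial ideal of $\cO$, then $\Fxy{X,Y} \neq L$.
\end{prop}

\begin{proof}
The ideal in question is nilpotent. Its last non-zero power $I$ is preserved by $Y$ and satisfies $I^2 = (0)$.

In degrees $\leq 4 < p$ the algebra $\cO$ agrees with the polynomial ring $\FF[x_1,\ldots,x_m]$. An element whose lowest homogeneous component has degree $\leq 2$ therefore has non-zero square. Hence $I \subseteq \cO_{\geq 3}$, and by \ref{socle},
\[
X(I) \subseteq \cO_{\geq |\tau|-2}\, \cO_{\geq 2} \subseteq \FF\, x^{(\tau)} \subseteq I.
\]
So $\Fxy{X,Y}$ preserves $I$. The algebra $L$ does not, since otherwise $\cO L = W$ would.
\end{proof}

\subsection{Simple derivations}

\subsubsection{} \label{forms}
A \emph{form} is an $\cO$-linear map $\beta \colon W \to \cO$. It \emph{vanishes at the origin} if $\beta(W) \subseteq \gtm$. For $Y \in W$, it is \emph{$Y$-invariant} if
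\begin{equation} \label{inv}
Y(\beta(E)) = \beta([Y,E]) \qquad \text{for all } E \in W.
\end{equation}
The difference of the two sides is $\cO$-linear in $E$, so \eqref{inv} need only be checked on generators of the $\cO$-module $W$.

If $g \in \cO(m)$ has all its partial derivatives in $\cO$, then $dg(E) = E(g)$ defines a form. It is $Y$-invariant whenever $Y(g) \in \FF$, because $Y(E(g)) - [Y,E](g) = E(Y(g))$.

\subsubsection{} \label{key}
Take the monomial basis of $\gtm$ and replace each variable $x_i$ in this list by $x_i^{(p^{n_i})}$. The new list spans the space
\[
V = \cO_{\geq 2} \oplus \FF\, x_1^{(p^{n_1})} \oplus \cdots \oplus \FF\, x_m^{(p^{n_m})} \subseteq \cO(m).
\]
Thus $\dim V = \dim \gtm$. Each $\pd_i$ maps $V$ into $\gtm$, and hence so does each element of $W$. In other words, for $g \in V$ the form $dg$ is defined and vanishes at the origin.

\begin{lemma}
Let $Y \in W$ be a simple derivation of $\cO$.
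\begin{enumerate}
\item A $Y$-invariant form which vanishes at the origin is zero.
\item $Y(V) = \gtm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of such a form is an ideal contained in $\gtm$, and $Y$ preserves it by \eqref{inv}. This proves (1). If $g \in V$ and $Y(g) = 0$, then (1) gives $dg = 0$, so $g \in V \cap \FF = (0)$. Thus $Y \colon V \to \gtm$ is injective, and (2) follows by comparing dimensions.
\end{proof}

\begin{rem}
Simple derivations do occur in type $W$: by \ref{socle}, $\pd_1 \in W(1,\nn)$ is one. This is consistent with the fact that $W(1,\nn)$ is generated by $1.5$ elements \cite{Bois1}.
\end{rem}

\section{Generators in types $S$, $H$ and $K$} \label{types}

For each type we exhibit a non-zero element $X \in L$ with coefficients in $\cO_{\geq |\tau|-2}$, check that $\cO L = W$, and prove that $L$ contains no simple derivation. Proposition \ref{criterion} then gives $\Fxy{X,Y} \neq L$ for every $Y \in L$. The constructions of the algebras are those of \cite[Section 4.2]{Strade}, with the conventions of \cite{Bois2}.

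\subsection{Type $S$}

\subsubsection{}
Let $m \geq 2$. The Lie algebra $S(m,\nn)$ consists of the derivations $A = \sum_i a_i \pd_i \in W$ with $\dv A = \sum_i \pd_i(a_i) = 0$. Let $L = S(m,\nn)^{(1)}$ be its derived algebra. It contains $\pd_i = [\pd_j, x_j \pd_i]$, where $j \neq i$, so $\cO L = W$. It also contains
\[
X = \big[\pd_m,\; x^{(\tau-\eps_2)} \pd_1 - x^{(\tau-\eps_1)} \pd_2 \big]
= x^{(\tau-\eps_2-\eps_m)} \pd_1 - x^{(\tau-\eps_1-\eps_m)} \pd_2,
\]
which is non-zero and has coefficients of degree $|\tau|-2$.

\subsubsection{}
\begin{thm}
No element of $S(m,\nn)^{(1)}$ is a simple derivation. Consequently $S(m,\nn)^{(1)}$ is not generated by $1.5$ elements.
\end{thm}

\begin{proof}
For $A = \sum_i a_i \pd_i \in S(m,\nn)$ and $h \in \cO$ we have $A(h) = \sum_i \pd_i(a_i h)$, so the monomial $x^{(\tau)}$ does not occur in $A(h)$. Now let $A,B \in S(m,\nn)$ and $g \in V$. Since $A(g)$ and $B(g)$ lie in $\cO$, this monomial does not occur in
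\[
[A,B](g) = A(B(g)) - B(A(g))
\]
either. By linearity, $x^{(\tau)} \notin Y(V)$ for every $Y \in L$. Lemma \ref{key}(2) shows that $Y$ is not simple.
\end{proof}

\subsection{Type $H$}

\subsubsection{} \label{defH}
Let $m = 2r \geq 2$. For $1 \leq j \leq r$ put $j' = j+r$ and $\sigma(j) = 1$; for $r < j \leq 2r$ put $j' = j-r$ and $\sigma(j) = -1$. For $f \in \cO$ let
\[
D_H(f) = \sum_{j=1}^{2r} \sigma(j)\, \pd_j(f)\, \pd_{j'}.
\]
The algebra $L = H(2r,\nn)^{(2)}$ is spanned by the $D_H(x^{(\alpha)})$ with $\alpha \leq \tau$ and $\alpha \neq 0,\tau$ \cite[Section 4.2]{Strade}. It contains $D_H(x_j) = \sigma(j) \pd_{j'}$, so $\cO L = W$. The element $X = D_H(x^{(\tau-\eps_m)}) \in L$ is non-zero and has coefficients of degree $|\tau|-2$.

\subsubsection{}
\begin{thm}
No element of $H(2r,\nn)^{(2)}$ is a simple derivation. Consequently $H(2r,\nn)^{(2)}$ is not generated by $1.5$ elements.
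\end{thm}

\begin{proof}
The zero derivation preserves $\gtm$. Any other $Y \in L$ equals $D_H(f)$ for some non-zero $f \in \gtm$. Then $Y(f) = 0$, so $Y$ preserves the non-trivial ideal $f\cO$.
\end{proof}

\subsection{Type $K$}

\subsubsection{}
Let $m = 2r+1 \geq 3$, and define $j'$ and $\sigma(j)$ for $j \leq 2r$ as in \ref{defH}. The contact algebra $K(m,\nn)$ consists of the derivations
\[
D_K(f) = \sum_{j=1}^{2r} \big( \sigma(j)\, \pd_j(f) + x_{j'}\, \pd_m(f) \big) \pd_{j'} + \Big( 2f - \sum_{j=1}^{2r} x_j\, \pd_j(f) \Big) \pd_m
\]
with $f \in \cO$. Its bracket is given by \cite[Section 4.2]{Strade}
\begin{equation} \label{bracket}
[D_K(f), D_K(h)] = D_K\big( D_K(f)(h) - 2h\, \pd_m(f) \big).
\end{equation}
The contact form $\omega = dx_m + \sum_{j=1}^{2r} \sigma(j)\, x_j\, dx_{j'}$ recovers the generating function: since $\sum_j \sigma(j)\, x_j x_{j'} = 0$, we have
\begin{equation} \label{omega}
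\omega(D_K(h)) = 2h \qquad \text{for all } h \in \cO.
\end{equation}

Let $L = K(m,\nn)^{(1)}$. Taking $f = 1$ in \eqref{bracket} shows that $D_K(\pd_m h) \in L$ for all $h \in \cO$. In particular $L$ contains $D_K(1) = 2\pd_m$ and $D_K(x_j) = \sigma(j) \pd_{j'} + x_j \pd_m$ for $j \leq 2r$, so $\cO L = W$. It also contains $X = D_K(x^{(\tau-\eps_m)})$, which is non-zero by \eqref{omega} and has coefficients in $\cO_{\geq |\tau|-2}$.

\subsubsection{}
\begin{thm}
No element of $K(2r+1,\nn)$ is a simple derivation. Consequently $K(2r+1,\nn)^{(1)}$ is not generated by $1.5$ elements.
\end{thm}

\begin{proof}
Suppose that $Y = D_K(f)$ is simple; in particular $f \neq 0$. Taking $h = f$ in \eqref{bracket} and applying $\omega$ gives $Y(f) = 2f\, \pd_m(f)$. So $Y$ preserves the ideal $f\cO$, and $f$ must be invertible. After scaling $Y$ we may assume that $f \in 1 + \gtm$.

The form $\theta = f^{-1} \omega$ is $Y$-invariant. Indeed, the derivations $E = D_K(h)$ generate the $\cO$-module $W$, and for them \eqref{bracket} and \eqref{omega} give
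\[
Y(\theta(E)) = Y(2f^{-1}h) = 2f^{-1} \big( Y(h) - 2h\, \pd_m(f) \big) = \theta([Y,E]).
\]

The form $\theta - dx_m$ vanishes at the origin, so its value $2 - Y(x_m)$ at $Y$ lies in $\gtm$. By Lemma \ref{key}(2), this value equals $Y(g)$ for some $g \in V$. Put $z = x_m + g$. Then $Y(z) = 2$, so $dz$ is $Y$-invariant by \ref{forms}. The form
\[
\theta - dz = (\theta - dx_m) - dg
\]
is thus $Y$-invariant and vanishes at the origin. By Lemma \ref{key}(1), $\theta = dz$. Evaluating at $\pd_{r+1}$ and at $\pd_1$, we find
\[
\pd_{r+1}(z) = f^{-1} x_1, \qquad \pd_1(z) = -f^{-1} x_{r+1}.
\]
Hence $\pd_1 \pd_{r+1}(z)$ has constant term $1$, whereas $\pd_{r+1} \pd_1(z)$ has constant term $-1$. This is impossible, because $\pd_1$ and $\pd_{r+1}$ commute.
\end{proof}

\end{document}
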